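\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\centerline{\bf Differential Forms on a Flat Domain with Mixed}
\centerline{\bf Boundary Conditions: the Coefficient $a_3$}
\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\vspace{3mm}

The Laplace operator on $p$-forms is considered with absolute and relative
boundary conditions. We compute the coefficient of $t^{3-m/2}$ in the heat
trace for every smooth bounded domain in ${\mathbb R}^m$, for all $m$ and $p$.
This is one order beyond the general formulas available for mixed boundary
conditions. The coefficient is a combination of ten boundary integrals. Their
weights are fixed by the harmonic expansion on disks and by an exact second
order formula for a corrugated cylinder. As special cases we obtain the next
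heat kernel coefficient of an electromagnetic cavity and the boundary anomaly
of the two-form gauge field on flat six-dimensional domains.

\section{Introduction}

On a compact $m$-manifold with boundary the heat trace has an expansion
$t^{-m/2}\sum a_nt^n$, $n=0,\frac12,1,\dots$. For mixed boundary conditions,
geometric formulas through $a_2$ go back to Branson and Gilkey [1].
Vassilevich [2] reduced vector fields on a disk, with absolute (type $I$) or
relative (type $II$) conditions, to Dirichlet and Robin problems. He evaluated
the expansion in four dimensions and corrected the formula for $a_2$. Branson,
Gilkey, Kirsten and Vassilevich [3] then found $a_{5/2}$. From it Bernasconi,
Graf and Hasler [4] obtained the expansion for an electromagnetic cavity to the
same order.

To our knowledge, explicit higher coefficients have been published only for
special geometries. These include scalar fields on plane domains [5] and on
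disks [6], and forms on disks of any dimension [7,8]. A disk determines only
certain sums of the constants in the geometric formula [8]. It says nothing
about terms with derivatives of the second fundamental form.

Here we determine $a_3$ (called $a_6$ in the other common numbering) for forms
of any degree on an arbitrary smooth Euclidean domain of any dimension, with
either type of boundary conditions. The answer is Eq.~(\ref{main}) with
Table~2. It contains ten constants for each degree and dimension. Disks supply
five equations for them. We get the other five by deforming a cylinder and a
circle. The deformation couples the two polarizations of a form, but at second
order the coupling reduces to a single scalar expression, Eq.~(\ref{X}).

Fixing universal constants by examples is the method of [1--3]. The use of
uniform Bessel asymptotics follows [6], and generating functions in the form
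degree appear in [8]. Second order expansions about a flat wall are familiar
in the theory of the Casimir effect [9].

Section 2 gives the harmonic expansion and the deformation formula. The heat
kernel coefficients of the examples are computed in Sec.~3. Section 4 contains
the general expression, its applications and several checks. The polynomials
used in the calculation are collected in the Appendix.

\section{Harmonic expansion on a disk and on a corrugated cylinder}

Let $\Delta_p=\dd\delta+\delta\dd$ and $K_p(t)={\rm Tr}\,e^{-t\Delta_p}$. We
impose absolute conditions: the normal components of $A$ and $\dd A$ vanish on
the boundary. Relative conditions follow from the Hodge star, $p\to m-p$. All
degrees are treated together by means of $\sum z^pK_p$, and we put
\begin{equation}
u=\frac z{1+z},\qquad v=1-2u,\qquad w=u(1-u).
\end{equation}
Apart from zero modes, $\sum z^pK_p$ is $(1+z)$ times the same sum for coexact
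forms.

\subsection*{The disk}

We recall the separation of variables on the unit disk bounded by $S^d$
[2,7,8]. A coexact $j$-form $Y$ on $S^d$, $0\le j\le d-1$, has eigenvalue
$\mu=\nu^2-S^2$, where
\[
\nu=l+\tfrac{d-1}2,\quad l=1,2,\dots,\qquad S=S_j=j-\tfrac{d-1}2 .
\]
Its degeneracy is the polynomial
\begin{equation}\label{deg}
D_j(\nu)=\frac{2\nu\prod_{i=0}^{d-1}(\nu-S_i)}{j!\,(d-1-j)!\,(\nu^2-S_j^2)} .
\end{equation}
Each $Y$ gives two coclosed solutions of $(\Delta+\xi^2)A=0$, of degrees $j$
and $j+1$:
\[
\omega=\frac{r^SI_\nu(\xi r)}{I_\nu(\xi)}\,Y,\qquad
\eta=-\delta\Big(\frac{r^{S+1}I_\nu(\xi r)}{I_\nu(\xi)}\,\dd r\wedge\dd Y\Big).
\]
Put $\Lambda=\xi\partial_\xi\ln I_\nu(\xi)$, $R=\Lambda+S$ and
$\tilde R=\Lambda-S$. At $r=1$,
\begin{equation}\label{bv}
\omega=Y,\quad \iota_r\dd\omega=RY,\qquad
\eta=\tilde R\,\dd Y+\mu\,\dd r\wedge Y,\quad \iota_r\dd\eta=\xi^2\dd Y .
\end{equation}
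Thus $\omega$ gives a Robin tower and $\eta$ a Dirichlet tower. The
eigenvalues $-\xi^2$ are the roots of $\xi^{-\nu}I_\nu R$ and
$\xi^{-\nu}I_\nu$, and we denote the heat traces by $K^R_{\nu,S}$ and
$K^D_\nu$. The two harmonic forms on $S^d$ add $K^D_{(d+1)/2}$ in degree $0$
and $K^D_{(d-1)/2}$ in degree $d$.

Extend the sum over $\nu$ down to $0$ or $\frac12$, with half weight at
$\nu=0$, and mark this by a prime. The only nonzero added terms have
$\nu=|S_j|$ and weight $(-1)^{\min(j,d-1-j)}$. The Bessel recurrences give
$K^R_{\nu,-\nu}=K^D_{\nu+1}+1$ and, for $\nu>0$, $K^R_{\nu,\nu}=K^D_{\nu-1}$.
The added terms therefore telescope into the two extra towers, and
\begin{equation}\label{disk}
\sum_pz^pK_p=(1+z)\sum_jz^j{\sum_\nu}'D_j(\nu)\,(K^R_{\nu,S}+zK^D_\nu)+Z_0 .
\end{equation}
For odd $d$, $Z_0=(-z)^{(d+1)/2}$. For even $d$, $Z_0$ is a combination of a
constant and
$K^D_{1/2}+K^D_{-1/2}=(\pi t)^{-1/2}-\frac12+O(t^\infty)$, so it does not
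affect $a_3$.

\subsection*{The corrugated cylinder}

Add a coordinate $y$, so that $m=d+2$, and consider the domain
\[
r<1+\epsilon f(y),\qquad f=\sqrt2\cos ky .
\]
Let $W_p(\lambda)=\ln\det(\delta\dd+\lambda)$ on coexact $p$-forms, per unit
length and modulo polynomials in $\lambda$. Let ${\cal G}$ be the resolvent of
$\delta\dd$. An eigenform with eigenvalue $E$ satisfies
$\int(\langle\dd A,\dd B\rangle-E\langle A,B\rangle)=0$ for all smooth $B$,
with no boundary condition on $B$. Differentiating this identity and its
inhomogeneous version in $\epsilon$ gives the Hadamard formulas
\[
\dot W=\tr(V{\cal G}),\qquad \dot{\cal G}=-{\cal G}V{\cal G},
\]
\[
V(A,B)=\int \dd y\,\dd\Omega\,f\,r^d
\big(\langle\dd A,\dd B\rangle+\lambda\langle A,B\rangle\big)\Big|_{r=1+\epsilon f}.
\]
We use them only for the principal parts at the poles $\lambda=-E\ne0$, at
fixed $Y$ and fixed Bloch momentum along $y$. These are smooth kernels of
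finite rank, and the formulas apply to clusters of eigenvalues as well.

At $\epsilon=0$ we get $\ddot W=\tr(\dot V{\cal G})-\tr(V{\cal G}V{\cal G})$.
The first term involves $f$ only through the mean of $f^2$. It is independent
of $k$ and will be dropped. Normal components do not contribute to the poles
of the second term, since they vanish for eigenforms. Hence ${\cal G}$ can be
replaced by the matrix $G(q)$ that maps $\iota_r\dd A$ to the tangential part
of $A$, for solutions of $(\delta\dd+\lambda)A=0$ proportional to $e^{iqy}$.

With $\xi^2=\lambda+q^2$, these solutions are
\[
\alpha\,e^{iqy},\qquad(\xi^2\dd y\wedge\alpha-iq\,\dd\alpha)\,e^{iqy},
\qquad\alpha=\omega,\ \eta .
\]
From now on a prime on a function means evaluation at $q'=q+k$. Put
$\gamma=\lambda+qq'$. Equation (\ref{bv}) gives $G=1/R$, $V=\mu+\gamma$ in
degree $j$, and $G=\tilde R/\lambda$, $V=\lambda$ in degree $j+2$. In degree
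$j+1$, with the basis $\dd Y/\sqrt\mu$, $i\,\dd y\wedge Y$, it gives
\[
G=\frac{\tilde R}{\xi^2}\,{\bf e}{\bf e}^T+\frac{{\bf b}{\bf b}^T}{\lambda R\xi^2},
\qquad V=\lambda+{\bf c}\,{\bf c}'^T,
\]
where ${\bf e}=(1,0)$, ${\bf b}=(q\sqrt\mu,\xi^2)$ and ${\bf c}=(q,-\sqrt\mu)$.

Denote $\tr(GVG'V^T)$ in degree $j+i$ by $B_i$. Then
\begin{equation}\label{B}
B_0=\frac{(\mu+\gamma)^2}{RR'}=\Theta\Theta'-\frac{(\lambda+\mu)k^2}{RR'},
\qquad B_2=\tilde R\tilde R',
\end{equation}
with $\Theta=(\xi^2+\mu)/R$, and
\[
\xi^2\xi'^2B_1=\gamma^2\tilde R\tilde R'
+\lambda\mu k^2\Big(\frac{\tilde R}{R'}+\frac{\tilde R'}R\Big)
+\frac{(\xi^2\xi'^2+\mu\gamma)^2}{RR'} .
\]
Since $\xi^2\xi'^2=\gamma^2+\lambda k^2$ and $R\tilde R-\mu=\Lambda^2-\nu^2$,
this simplifies to $B_1=B_0+B_2+X$, where
\begin{equation}\label{X}
X=\lambda k^2\,\frac{1-gg'}{RR'},\qquad
g=\frac{\Lambda^2-\nu^2}{\xi^2}=1-2\partial_\lambda\Lambda .
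\end{equation}
The $B_i$ have no poles outside the spectrum and are polynomially bounded away
from it. So their principal parts determine them up to polynomials. The
$k$-dependent part of order $\epsilon^2$ in $(1+z)\sum z^pW_p$ is therefore
\begin{equation}\label{second}
-\frac{\epsilon^2}2(1+z)^3\sum_{j,\nu}z^jD_j(\nu)\int\frac{\dd q}{2\pi}
\big[(1-u)B_0+uB_2+wX\big],
\end{equation}
plus the terms from the two harmonic forms on $S^d$. For $d=1$ these are
included by summing over all $\nu\in{\mathbb Z}$ with unit weight and $S=0$.

The same argument applies to the plane domain $r<1+\epsilon\sqrt2\cos k\theta$
with integer $k$. Now $q$ is an integer, $\Lambda$ is taken at $\nu=|q|$,
$\xi^2=\lambda$, and (\ref{second}) becomes
\begin{equation}\label{plane}
-\frac{\epsilon^2}2(1+z)^2\sum_q
\Big[(1-u)\frac{\gamma^2}{\Lambda\Lambda'}+u\Lambda\Lambda'\Big].
\end{equation}

\section{Evaluation of the heat kernel}

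Define $F$ by
\begin{equation}\label{F}
\sum_pz^pa_3(\Delta_p)=\frac{(1+z)^m}{(4\pi)^{m/2}}\,\frac F{45045} .
\end{equation}
In this section $F$ is given per unit volume of the undeformed boundary.

Put $P=\xi^2+\nu^2$ and $x=\xi^2/P=1-\tau$. The functions of Sec.~2 have
expansions in $P^{-1/2}$ whose coefficients are polynomials in $x$ (see the
Appendix). These are uniform in $\nu$ and can be differentiated [10]. After
sufficiently many $\lambda$-derivatives all sums converge, and we may compare
expansions at large $\lambda$ term by term. Since
$W=-\int \dd t\,t^{-1}e^{-\lambda t}K(t)$, the correspondence is
\begin{equation}\label{rule}
P^{-s}\ \longleftrightarrow\ -t^se^{-t(P-\lambda)}/\Gamma(s).
\end{equation}
Below, $(s)_i$ is the rising factorial.

\subsection*{Disks}

Here $\xi^2=\lambda$, and we need the coefficient of $t^h$ with $h=(5-d)/2$.
Let $\varphi_n(x)$ be the coefficient of $P^{-n/2}$ in $\ln I_\nu$ or in
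$\ln(I_\nu R)$. Replace the sum in (\ref{disk}) by an integral. By
(\ref{rule}), a monomial $\nu^{b-1}$ in $D_j$ contributes
\begin{equation}\label{mono}
-\frac{\Gamma(b/2)}{2\Gamma(n/2)}\langle\varphi_n\rangle,\qquad
n=b+2h,\qquad\langle x^i\rangle=\frac{(h)_i}{(n/2)_i}.
\end{equation}
Only $n=1,3,5$ occur. It remains to add the difference between the sum and the
integral.

For odd $d$ the summand is even in $\nu$, except for the term $-\nu\ln\xi$.
This term affects only $t^0$. So there is no correction for $d=1,3$, and the
correction for $d=5$ is $-\frac12\zeta(-b)$.

For even $d$ the Euler--Maclaurin formula adds
$-\nu^{b-1}e_{2h}(\nu)/\Gamma(h)$, with $\nu,\nu^3,\nu^5$ replaced by
$\frac1{24},-\frac7{960},\frac{31}{8064}$. Here $e_i$ is the coefficient of
$\xi^{-i}$ in the logarithm at fixed $\nu$. With
$\chi=\frac12\nu^2-\frac18$, the Dirichlet values are $e_1=-\chi$ and
$e_3=\chi(\chi-3)/6$. The factor $R$ adds $S-\frac12$ to $e_1$ and
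$\chi(\frac32-S)+\frac13(S-\frac12)^3$ to $e_3$.

Multiplying by $45045\cdot2^d\,\Gamma(\frac{d+1}2)$, we obtain the
contributions $F^R_j$ and $F^D_j$ of the towers in Table~1.

\begin{center}\small
\begin{tabular}{c|l|l}
$d$&$F_j^R$, $j=0,\dots,d-1$&$F_j^D$\\\hline
1&$1808$&$272$\\
2&$11312,\ -128$&$-80,\ -80$\\
3&$49736,\ -17216,\ -7464$&$-232,\ -2752,\ -232$\\
4&$166152,\ -133032,\ 28272,\ -84384$&$456,\ 4800,\ 4800,\ 456$\\
5&$\frac{1144}3(1181,-1366,1374,1490,-1171)$&$\frac{1144}3(5,62,1374,62,5)$
\end{tabular}

\smallskip Table 1.
\end{center}

By (\ref{disk}),
$F=\sum_ju^j(1-u)^{d-1-j}[(1-u)F^R_j+uF^D_j]$. For $d=5$ the term $Z_0$ adds
$-64\cdot45045\,w^3$. The five results can be written as
$F=\sum_i\binom di\Psi_i$, where
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_1&=1040+768v,\\
\Psi_2&=3536+4160v-11440w,\\
\Psi_3&=11024+10200v-53768w-28600vw,\\
\Psi_4&=13832+14016v-155584w-77792vw+411840w^2,\\
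\Psi_5&=\tfrac{18512}3+6704v-171600w-45760vw+1304160w^2-2882880w^3 .
\end{aligned}
\end{equation}

\subsection*{Deformed boundaries}

Pulled back to a fixed domain, our problems depend smoothly on $\epsilon$, so
their heat expansions may be differentiated in $\epsilon$. Let $C_{2n}$ be the
coefficient of $\epsilon^2k^{2n}$ in $F$ for the cylinder.

Take two monomials $\phi=\nu^{2i}P^{-s}$ and $\psi=\nu^{2i'}P^{-s'}$, and put
$J=i+i'$, $\sigma=s+s'$. Introducing a Schwinger parameter for each factor, we
find that $-\frac12\int\frac{\dd q}{2\pi}\phi\psi'$ corresponds to
\begin{equation}\label{schw}
\frac{t^\sigma\nu^{2J}e^{-t\nu^2}}{2\sqrt{4\pi t}}
\sum_{n\ge0}\frac{(-k^2t)^n}{n!}\,\frac{(s)_n(s')_n}{\Gamma(\sigma+2n)} .
\end{equation}
Negative $s$ or $s'$ are covered by analytic continuation.

First let $d\ge8$, and put $\rho=d/2$. Any fixed harmonic contributes
$O(t^{-3/2})$, while $a_3$ multiplies $t^{2-\rho}$. We may therefore omit the
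harmonic forms and replace the sum over $\nu$ by an integral, using
\[
D_j=\binom{d-1}j\frac{2\nu^{d-1}}{(d-1)!}\Big(1+\frac U{\nu^2}+\dots\Big),
\qquad U=S^2-\frac{d(d^2-1)}{24}.
\]
Then (\ref{schw}) contributes
\begin{equation}\label{T}
45045\,\frac{(-k^2)^n}{n!}\,\frac{(s)_n(s')_n\,(\rho)_J}{(1/2)_{\sigma+2n-1/2}}
\end{equation}
to $F$, provided that the total power of $t$ is $2-\rho$. The correction $U$
replaces $(\rho)_J$ by $U(\rho)_{J-1}$, where $(\rho)_{-1}=1/(\rho-1)$.

Multiplication of $W$ by $\lambda$ acts on $K$ as $t\partial_tt^{-1}$.
Consequently the factor $\lambda$ in $X$ multiplies (\ref{T}) by $2-\rho$.
Likewise, in $\lambda+\mu=(\lambda+\nu^2)-S^2$ the bracket multiplies it by
$\sigma+n-\frac32$.

The remaining sum over $j$ is an average over the binomial distribution with
parameters $d-1$ and $u$. Its moments are
\begin{equation}\label{mom}
\begin{gathered}
\overline S=-\tfrac12(d-1)v,\qquad
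\overline{S^2}=\tfrac14(d-1)^2-(d-1)(d-2)w,\\
\overline{S^3}=-\tfrac18(d-1)^3v+\tfrac12(d-1)(d-2)(d-3)vw .
\end{gathered}
\end{equation}

For $k^6$ only the first correction to each leading term is needed. The
contributions of $B_0$, $B_2$ and $X$ are $884d-4576(\frac12-S)$, $52d$ and
$1144(4-d)$. With the weights of (\ref{second}) and the averages (\ref{mom}),
\begin{equation}\label{C6}
C_6=d\,(-676-728v+3432w).
\end{equation}

For $k^4$ we need the expansions to third order. The intermediate sums are in
the Appendix. They give
\begin{align*}
B_0:\quad&16731-60060S+87516S^2-44616S^3\\
&-(52767-89232S+48048S^2)\rho+(30108-20592S)(\rho)_2\\
&-\tfrac{11620}3(\rho)_3+12012\,U\Big(\frac{1-2S}{\rho-1}-1\Big),\\
B_2:\quad&429-3861\rho+3588(\rho)_2-\tfrac{1900}3(\rho)_3-1716\,U,\\
X:\quad&(\rho-2)\Big[9438-34320S+54912S^2-\tfrac13(73216-98384S)\rho\\
&\qquad\qquad+\tfrac{26312}3(\rho)_2+\frac{24024\,U}{\rho-1}\Big].
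\end{align*}
After averaging the poles at $\rho=1$ cancel, and we are left with a cubic
polynomial in $d$:
\begin{equation}\label{C4}
\begin{aligned}
C_4={}&d\,(2834+2832v-5720w)\\
&+\tbinom d2(6500+6560v-32032w-\tfrac{2288}3vw)\\
&+\tbinom d3(3458+3504v-38896w-19448vw+102960w^2).
\end{aligned}
\end{equation}

We need $C_2$ only for $d=1$. In this case $S=0$, and the sum over
$\nu\in{\mathbb Z}$ equals the integral up to exponentially small terms. The
$n=1$ term of (\ref{schw}) is $-k^2/t$ times the $n=0$ term for the product
$\partial_\lambda\phi\,\partial_\lambda\psi$. In $n=0$ terms we write
$\lambda+\nu^2=P-q^2$ and replace $q^2$ by $1/(2t)$.

Let $2Q_1,\dots,2Q_4$ be the coefficients of $P^{-7/2}$ in
$(2\partial_\lambda\Lambda)^2$, $(2\partial_\lambda\Theta)^2$, $\Lambda^{-2}$
and $(1-g^2)\Lambda^{-2}$. Define
$\langle x^i\rangle_N=45045\,(\frac{N-1}2)_i/(\frac N2)_i$. Then the
contributions are
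\begin{align*}
B_0:\quad&-\tfrac4{15}\langle Q_2\rangle_7-\tfrac83\langle Q_3\rangle_5
+\tfrac8{15}\langle Q_3\rangle_7=1168-18304+4960=-12176,\\
B_2:\quad&-\tfrac4{15}\langle Q_1\rangle_7=112,\\
X:\quad&\tfrac85\langle Q_4\rangle_7=13728 .
\end{align*}
Hence
\begin{equation}\label{C2}
C_2\big|_{d=1}=-6032-6144v+13728w .
\end{equation}

Finally, in the plane problem (\ref{plane}) we have $P=\lambda+q^2$ and
$\Lambda=P^{1/2}-\lambda/(2P)+\dots$. Formula (\ref{T}) applies with
$\lambda^J$ in place of $\nu^{2J}$ and $(2)_J$ in place of $(\rho)_J$. The
coefficient of $k^6$ is $-208$ for $\Lambda\Lambda'$. For
$\gamma^2/(\Lambda\Lambda')=(PP'-\lambda k^2)/(\Lambda\Lambda')$ it is
$208-3744$. The coefficient of $\epsilon^2k^6$ in $F$ is thus
\begin{equation}\label{Cpl}
C_{\rm pl}=-1872-1664v .
\end{equation}

\section{Analytic expressions}

Let $M$ be a compact flat $m$-manifold with smooth boundary. Denote the second
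fundamental form by $L$, its eigenvalues by $\kappa_i$ (equal to $1$ on the
unit disk), and its trace by $H$.

We use the standard locality theorem for mixed boundary conditions [1,11].
For fixed $m$ and $p$ it says that $a_3(\Delta_p)$ is a boundary integral of a
universal $O(m-1)$-invariant polynomial in $L$ and its tangential covariant
derivatives. The polynomial has weight five, where $L$ and $\nabla$ each have
weight one. The interior term vanishes because $M$ is flat.

By Weyl's theorem the invariants are complete contractions, so the number of
derivatives is even. Those without derivatives are spanned by the seven
monomial symmetric functions of degree five. We write
\[
[5]=\sum_i\kappa_i^5,\qquad[41]=\sum_{i\ne j}\kappa_i^4\kappa_j,\qquad\dots,
\]
each distinct monomial being counted once. Terms with four derivatives are
divergences. Terms with two derivatives can be integrated by parts to the form
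$L\,\nabla L\,\nabla L$. Since $\nabla L$ is totally symmetric, there are five
of these:
\[
G_1=H|\nabla H|^2,\qquad G_2=L(\nabla H,\nabla H),\qquad
G_3=\tfrac12\nabla H\cdot\nabla\tr L^2,
\]
and $H|\nabla L|^2$, $L_{ab}\nabla_aL_{cd}\nabla_bL_{cd}$. The last two are
removed by contracting Simons' identity
$\nabla^2L=\nabla\nabla H+HL^2-(\tr L^2)L$ with $HL$ and $L^2$ and
integrating by parts. Thus
\begin{equation}\label{ansatz}
F=\int_{\partial M}\Big(\sum_{|\pi|=5}c_\pi\,[\pi]+g_1G_1+g_2G_2+g_3G_3\Big),
\end{equation}
with ten unknown functions of $z$.

Fix a large $m$. Taking the product with a circle of length $\ell$ multiplies
$\sum z^pK_p$ by $(1+z)\ell/\sqrt{4\pi t}$, up to exponentially small terms.
It therefore leaves $F$ per unit boundary volume unchanged. So each example of
Sec.~3, multiplied by a torus, is a test for (\ref{ansatz}). For the same
reason, a formula proved in dimension $m$ holds in all lower dimensions.

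The disks give
\begin{equation}\label{eq1}
\begin{gathered}
c_5=\Psi_1,\qquad 2(c_{41}+c_{32})=\Psi_2,\qquad 3(c_{311}+c_{221})=\Psi_3,\\
4c_{2111}=\Psi_4,\qquad c_{11111}=\Psi_5 .
\end{gathered}
\end{equation}

On the cylinder put $r=1+\epsilon f$ and $N=(1+r_y^2)^{1/2}$. The principal
curvatures are $-r_{yy}/N^3$ (once) and $1/(rN)$ ($d$ times), and the volume
element is $r^dN$. At order $\epsilon^2$ the means of $G_1$, $G_2$, $G_3$ are
$dk^2(d-k^2)^2$, $0$ and $dk^2(d-k^2)$. The $k^4$ part of the algebraic terms
comes from the monomials quadratic in the first curvature. For $d=1$, the
$k^2$ parts of $[5]$ and $[41]$ are $-2k^2$ and $-3k^2$. On a plane curve
$G_1=G_2=G_3$, and these are the only terms that produce $k^6$. Hence
\begin{equation}\label{eq2}
\begin{aligned}
C_6&=d\,g_1,\\
C_4&=d\,(c_{32}-2g_1-g_3)+\tbinom d2(2c_{221}-4g_1)+\tbinom d3c_{2111},\\
C_2\big|_{d=1}&=-2c_5-3c_{41}+g_1+g_3,\\
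C_{\rm pl}&=g_1+g_2+g_3 .
\end{aligned}
\end{equation}
The first two lines hold for $8\le d\le m-2$. As $m$ is large, they are
identities between polynomials in $d$.

These equations have a unique solution. The first two lines of (\ref{eq2})
give $g_1$, $c_{221}$ and $c_{32}-g_3$. The third line and (\ref{eq1}) then
give $c_{41}$, $c_{32}$ and $g_3$. The last line gives $g_2$. The solution is
shown in Table~2, whose rows list the coefficients of $1,v,w,vw,w^2,w^3$.

\begin{center}\small
\begin{tabular}{c|rrrrrr}
$I$&$1$&$v$&$w$&$vw$&$w^2$&$w^3$\\\hline
$[5]$&$1040$&$768$&$0$&$0$&$0$&$0$\\
$[41]$&$1781/2$&$1146$&$-4290$&$0$&$0$&$0$\\
$[32]$&$1755/2$&$934$&$-1430$&$0$&$0$&$0$\\
$[311]$&$5330/3$&$1576$&$-26312/3$&$-9152$&$0$&$0$\\
$[221]$&$1898$&$1824$&$-9152$&$-1144/3$&$0$&$0$\\
$[2111]$&$3458$&$3504$&$-38896$&$-19448$&$102960$&$0$\\
$[11111]$&$18512/3$&$6704$&$-171600$&$-45760$&$1304160$&$-2882880$\\
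$G_1$&$-676$&$-728$&$3432$&$0$&$0$&$0$\\
$G_2$&$-1183/2$&$-494$&$-858$&$0$&$0$&$0$\\
$G_3$&$-1209/2$&$-442$&$-2574$&$0$&$0$&$0$
\end{tabular}

\smallskip Table 2.
\end{center}

Extracting the coefficient of $z^p$ in (\ref{F}), we arrive at the result.
{\it For every compact flat manifold with smooth boundary, in particular for
every smooth bounded domain in ${\mathbb R}^m$, $m\ge2$, and for $0\le p\le m$,}
\begin{equation}\label{main}
a_3(\Delta_p)=\frac{(4\pi)^{-m/2}}{45045}\sum_Ic_I(m,p)\int_{\partial M}I .
\end{equation}
{\it Here $c_I(m,p)$ is row $I$ of Table 2 after the substitution}
\[
w^i\to\binom{m-2i}{p-i},\qquad
vw^i\to\pm\left[\binom{m-2i-1}{p-i}-\binom{m-2i-1}{p-i-1}\right],\qquad i\ge0 .
\]
{\it The upper sign is for absolute and the lower sign for relative
conditions. Rows whose partition has more than $m-1$ parts are absent.}

\subsection*{Special cases}

For the vector fields of [2], the columns $1,v,w,vw$ enter with the weights
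$m,\ \pm(m-2),\ 1,\ \pm1$, and the last two columns drop out. On the
four-dimensional disk this gives the terms $\frac{4036}{45045}t$ and
$-\frac{1306}{45045}t$ in the expansions $K^I$ and $K^{II}$ of [2].

The modes of a perfectly conducting cavity in ${\mathbb R}^3$ are the coexact
one-forms. The next term in the expansion of [4] is therefore
$t^{3/2}(a_3(\Delta_1)-a_3(\Delta_0))$. With ${\cal K}=\det L$, its
coefficient is
\begin{multline}
\frac{(4\pi)^{-3/2}}{3465}\int_{\partial M}\big(160H^5-993H^3{\cal K}
+1404H{\cal K}^2\\
-131H|\nabla H|^2-157L(\nabla H,\nabla H)+291\nabla H\cdot\nabla{\cal K}\big).
\end{multline}

For the two-form gauge field in six dimensions, the integrated anomaly is
$a_3(\Delta_2)-2a_3(\Delta_1)+3a_3(\Delta_0)$. The columns $1,w,w^2$ enter
with the weights $6,2,1$ and the others drop out. Both types of boundary
conditions thus give
\begin{multline}\label{two}
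\frac{(4\pi)^{-3}}{3465}\int_{\partial M}\Big(480[5]-249[41]+185[32]
-\tfrac{1588}3[311]-532[221]\\
+3532[2111]+76768[11111]+27(8G_1-15G_2-25G_3)\Big).
\end{multline}

\subsection*{Checks}

The linear system is overdetermined. As (\ref{eq2}) requires, $C_6$ is
proportional to $d$ and $C_4$ vanishes at $d=0$. The last bracket of
(\ref{C4}) equals $\Psi_4/4$, so the cylinder and the disks give the same
$c_{2111}$.

Conformal invariance was not used in the derivation. In $m=6$, both
(\ref{two}) and the Dirichlet scalar coefficient ($v=-1$, $w=0$) should be
M\"obius invariant. An infinitesimal special conformal map multiplies the
metric by $1+2\phi$ with $\phi$ linear, and changes $\kappa_i$ by
$-\phi\kappa_i+\partial_n\phi$. After integration by parts with the
divergence-free Newton tensors of $L$, the variation of (\ref{ansatz})
vanishes if
\begin{gather*}
5g_1+g_2+g_3=0,\qquad5g_2=3g_3,\\
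15c_5+12c_{41}+8g_1+3g_2+7g_3=0,\\
12c_{41}+6c_{32}+9c_{311}+2g_1-12g_2-2g_3=0,\\
6c_{32}+3c_{221}-4g_1-10g_2+4g_3=0,\\
3c_{311}+4c_{221}+2c_{2111}-18g_1+2g_2-2g_3=0 .
\end{gather*}
Both sets of coefficients satisfy all six relations.

Finally, take the entry $F^D_1=-2752$ for $d=3$ in Table 1 and remove the
added term with $\nu=0$. The coefficient of $t$ becomes
$-\frac{344}{45045}-\frac1{16}=-\frac{50549}{720720}$. This is the value found
in [12] for the corresponding Maxwell modes.

\section{Conclusions}

We have obtained $a_3$ for forms of all degrees, with absolute or relative
boundary conditions, on flat domains of any shape and dimension. The new
ingredient is the formula (\ref{second}), which is exact in the wave number of
the deformation. It gives access to the constants that no disk can separate,
and to the terms with derivatives of the curvature.

The result concerns the integrated coefficient on a flat background. A curved
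background, a smearing function, or a projector and Robin endomorphism
unrelated to the de Rham complex would introduce further invariants. We have
not computed those. Formula (\ref{second}) also constrains all higher
coefficients, but more examples would be needed to determine them.

\section*{Appendix}

The Bessel equation gives $\xi\partial_\xi\Lambda+\Lambda^2=P$. For
$\Lambda\sim\sum\Lambda_n(x)P^{(1-n)/2}$ this means $\Lambda_0=1$ and
\[
2\Lambda_n+\sum_{i=1}^{n-1}\Lambda_i\Lambda_{n-i}+(2-n)x\Lambda_{n-1}
+2x(1-x)\partial_x\Lambda_{n-1}=0 .
\]
The solutions are
\begin{align*}
\Lambda_1&=-\tfrac12x,\qquad\Lambda_2=\tfrac12x-\tfrac58x^2,\qquad
\Lambda_3=-\tfrac12x+\tfrac94x^2-\tfrac{15}8x^3,\\
\Lambda_4&=\tfrac12x-\tfrac{47}8x^2+\tfrac{221}{16}x^3-\tfrac{1105}{128}x^4,\\
\Lambda_5&=-\tfrac12x+\tfrac{27}2x^2-\tfrac{531}8x^3+\tfrac{1695}{16}x^4
-\tfrac{1695}{32}x^5,\\
\Lambda_6&=\tfrac12x-\tfrac{233}8x^2+\tfrac{1057}4x^3-\tfrac{51383}{64}x^4
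+\tfrac{248475}{256}x^5-\tfrac{414125}{1024}x^6 .
\end{align*}
For $\ln I_\nu$, $\varphi_n$ is the polynomial solution of
$2x(1-x)\partial_x\varphi_n-nx\varphi_n=\Lambda_{n+1}$:
\begin{align*}
\varphi_1&=-\tfrac1{12}+\tfrac5{24}x,\qquad
\varphi_3=\tfrac1{360}+\tfrac{61}{240}x-\tfrac{221}{192}x^2+\tfrac{1105}{1152}x^3,\\
\varphi_5&=-\tfrac1{1260}+\tfrac{125}{504}x-\tfrac{493}{72}x^2+\tfrac{1621}{48}x^3
-\tfrac{82825}{1536}x^4+\tfrac{82825}{3072}x^5 .
\end{align*}
The term $\ln R$ adds to these, respectively,
\begin{align*}
n=1:\quad&-\tfrac12x+S,\\
n=3:\quad&-\tfrac12x+\tfrac52x^2-\tfrac{107}{48}x^3+S(-\tfrac12x+\tfrac78x^2)
-\tfrac12S^2x+\tfrac13S^3,\\
n=5:\quad&-\tfrac12x+14x^2-71x^3+\tfrac{929}8x^4-\tfrac{75783}{1280}x^5\\
&+S(-\tfrac12x+\tfrac{53}8x^2-\tfrac{273}{16}x^3+\tfrac{1463}{128}x^4)
-S^2(\tfrac12x-3x^2+\tfrac{49}{16}x^3)\\
&+S^3(-\tfrac12x+\tfrac98x^2)-\tfrac12S^4x+\tfrac15S^5 .
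\end{align*}

For $C_6$ and $C_4$ we use the variable $\tau=\nu^2/P$. In
$1/R\sim\sum y_nP^{-(n+1)/2}$ we have $y_0=1$ and
\begin{align*}
y_1&=\tfrac12-S-\tfrac12\tau,\qquad
y_2=\tfrac38-S+S^2+(S-\tfrac54)\tau+\tfrac78\tau^2,\\
y_3&=\tfrac38-S+\tfrac32S^2-S^3-(\tfrac{23}8-3S+\tfrac32S^2)\tau
+(\tfrac{41}8-2S)\tau^2-\tfrac{21}8\tau^3 .
\end{align*}
Also $\Theta=(P-S^2)/R$ and
\[
1-g=P^{-1/2}-\tau P^{-1}+(\tfrac18-\tfrac94\tau+\tfrac{25}8\tau^2)P^{-3/2}+\dots .
\]
For each product entering $C_4$, sum the coefficients of the monomials with
the weight $(s)_n(s')_n/n!$ at fixed $J$. The order is counted in powers of
$P^{-1/2}$, relative to $P$ in the first two products and to $P^{-1}$ in the
last two. The sums, listed for $J=0,1,\dots$, are as follows.
\begin{itemize}
\item $\tilde R\tilde R'$, $n=2$. Order one: $0,\ -\frac14$.
Order three: $\frac1{16},\ -\frac{81}{32},\ \frac{207}{16},\ -\frac{475}{32}$.
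\item $\Theta\Theta'$, $n=2$. Order one: $0,\ \frac14$. Order three:
\[
-\tfrac3{16}+\tfrac12S-\tfrac12S^2,\quad\tfrac{129}{32}-\tfrac{15}4S+\tfrac32S^2,
\quad-\tfrac{171}{16}+\tfrac94S,\quad\tfrac{175}{32}.
\]
\item $1/(RR')$, $n=1$. Order one: $\frac12-S,\ -1$. Order three:
\[
\tfrac{21}{16}-\tfrac{37}8S+\tfrac{15}2S^2-5S^3,\quad
-\tfrac{103}8+\tfrac{83}4S-\tfrac{25}2S^2,\quad
\tfrac{477}{16}-\tfrac{153}8S,\quad-\tfrac{77}4 .
\]
\item $(1-gg')/(RR')$, $n=1$. Order one: $1$.
Order three: $\frac{11}8-5S+8S^2,\ -16+\frac{43}2S,\ \frac{253}8$.
\end{itemize}
The denominator in (\ref{T}) is $(1/2)_{J+4}$ at order three and $(1/2)_{J+3}$
at order one. The terms of order one enter only together with $U$ or with the
$S^2$ in $\lambda+\mu$.

The polynomials for $C_2$ are
\begin{align*}
Q_1&=-3+99x-\tfrac{5825}8x^2+1977x^3-\tfrac{285007}{128}x^4+\tfrac{113075}{128}x^5,\\
Q_2&=-1-13x+\tfrac{2335}8x^2-\tfrac{9155}8x^3+\tfrac{201439}{128}x^4
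-\tfrac{90923}{128}x^5,\\
Q_3&=\tfrac12x-15x^2+81x^3-\tfrac{2233}{16}x^4+\tfrac{19019}{256}x^5,\\
Q_4&=3-49x+\tfrac{1639}8x^2-\tfrac{4895}{16}x^3+\tfrac{19019}{128}x^4 .
\end{align*}
The averages $\langle Q_i\rangle_7$ are $-420,\ -4380,\ 9300,\ 8580$, and
$\langle Q_3\rangle_5=6864$.

\section*{References}
\begin{enumerate}
\item T.P.~Branson and P.B.~Gilkey, Commun. Part. Diff. Eqs. 15, 245 (1990).
\item D.V.~Vassilevich, J. Math. Phys. 36, 3174 (1995), gr-qc/9404052.
\item T.P.~Branson, P.B.~Gilkey, K.~Kirsten and D.V.~Vassilevich,
Nucl. Phys. B563, 603 (1999), hep-th/9906144.
\item F.~Bernasconi, G.M.~Graf and D.~Hasler, Ann. Henri Poincar\'e 4, 1001
(2003), math-ph/0302035.
\item L.~Smith, Invent. Math. 63, 467 (1981); M.V.~Berry and C.J.~Howls,
Proc. R. Soc. Lond. A447, 527 (1994).
\item M.~Bordag, E.~Elizalde and K.~Kirsten, J. Math. Phys. 37, 895 (1996),
hep-th/9503023; M.~Levitin, Diff. Geom. Appl. 8, 35 (1998).
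\item E.~Elizalde, M.~Lygren and D.V.~Vassilevich, Commun. Math. Phys. 183,
645 (1997), hep-th/9605026.
\item J.S.~Dowker and K.~Kirsten, Commun. Anal. Geom. 7, 641 (1999),
hep-th/9608189.
\item T.~Emig, A.~Hanke, R.~Golestanian and M.~Kardar, Phys. Rev. A67, 022114
(2003), cond-mat/0211193.
\item F.W.J.~Olver, {\it Asymptotics and Special Functions} (Academic Press,
1974), Ch.~10.
\item P.B.~Gilkey, {\it Invariance Theory, the Heat Equation, and the
Atiyah--Singer Index Theorem}, 2nd ed. (CRC Press, 1995).
\item K.~Kirsten and G.~Cognola, Class. Quantum Grav. 13, 633 (1996),
hep-th/9508088.
\end{enumerate}

\end{document}
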